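\documentclass[english]{smfart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[english]{babel}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cO{\mathcal{O}}
\newcommand\cH{\mathcal{H}}
\newcommand\cT{\mathcal{T}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fd{\mathfrak{d}}
\newcommand\eps{\varepsilon}
\newcommand\btau{{\overline\tau}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\PR}{PR}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theor}[defin]{Theorem}
\newtheorem{lemm}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[defin]{Remark}

\begin{document}

\title{On the density of the $\mu$-ordinary locus in Pappas-Rapoport models}
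\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The generic principally polarised abelian variety in characteristic $p$ is ordinary. On a Shimura variety of PEL type the endomorphisms may rule out ordinary points, and one considers instead the $\mu$-ordinary points, where the Newton polygon is as low as the signature allows. When the datum is unramified at $p$, Wedhorn \cite{Wed} proved that these points are dense by constructing deformations of displays. Moonen \cite{Moo} gave a second proof by identifying the $\mu$-ordinary locus with the open Ekedahl-Oort stratum, and Wortmann \cite{Wor} extended this approach to Hodge type.

For ramified data one can work on the splitting model $X$ of Pappas and Rapoport \cite{PR}, where the Hodge bundle is equipped with a filtration. It is defined over the ring of integers $\cO_K$ of a $p$-adic field, with residue field $\kappa$. Following Bijakowski and Hernandez \cite{BH}, we sort the primes $\fp$ of the datum above $p$ into four types: symplectic (C), and unitary split (AL), inert (AU) or ramified (AR). The purpose of this article is to give a short proof of their density theorem (\cite[Theorems 1.3 and 4.1]{BH}).

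\begin{theor}\label{main}
Let $\fp$ be of type (C), (AL) or (AU). The points of $X_\kappa$ which are $\mu$-ordinary at $\fp$ form a dense open subset. In particular, in the absence of primes of type (AR), the $\mu$-ordinary locus is a dense open subset of $X_\kappa$.
\end{theor}

There is no restriction on $p$ or on the ramification indices, and in the first assertion the other primes may be of any of the four types. The two other theorems of the introduction of \cite{BH} are obtained along the way.

\begin{theor}\label{second}
If $\fp$ is not of type (AR), the generalised Rapoport locus at $\fp$ is a dense open subset of $X_\kappa$. If no prime is of type (AR), then $X$ is a smooth $\cO_K$-scheme.
\end{theor}

We know of two earlier proofs of Theorem \ref{main}. The one in \cite{BH} first deforms a point into the generalised Rapoport locus. It then lowers the Newton polygon by successive deformations of displays and Hodge-Newton decompositions, with a separate argument for each of the three types. Shen and Zheng \cite{SZ} construct a $G$-zip on $X_\kappa$ for an auxiliary reductive group, and prove that the map to the stack of $G$-zips is smooth. They then use the stratification of this stack \cite{PWZ}, compare it with the Kottwitz-Rapoport and EKOR stratifications of the canonical model, and identify the open stratum by a theorem of He and Nie \cite{HN}.

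Our proof stays at a generic point of $X_\kappa$, and rests on one observation. Let $C$ be the Hodge filtration in a space $E$ of de Rham cohomology, and let $U\subset E$ be a subspace stable under the Gauss-Manin connection. The derivatives of any non-zero vector of $C$ fill up $E/C$. Therefore
\[ U\cap C=0\qquad\text{or}\qquad U+C=E. \]
In the first case the image of $U$ under Frobenius, and in the second its preimage under Verschiebung, is a stable subspace of the same dimension $s$. So the observation can be applied again, indefinitely. It follows that the iterates of $\bigwedge^sF$ are divisible only by the power of the uniformiser that the signature imposes, and this is $\mu$-ordinarity. When there is ramification, one applies the argument to each step of the Pappas-Rapoport filtration in turn.

The three types are treated together, and we need no displays, no Hodge-Newton decomposition, no zips and no Weyl group combinatorics. Besides the construction of $X$, the inputs are classical: Dieudonn\'e theory, the theorems of Serre-Tate and Grothendieck-Messing, and (for openness) Grothendieck's specialisation theorem. The unramified case is not assumed, so Wedhorn's theorem for types A and C is reproved as well.

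Several ingredients are borrowed, and we include proofs of what we use. The spaces $E_i$ below go back to \cite{PR}. The maps between them come from the work of Reduzzi and Xiao \cite{RX} on the Hilbert case, and are those used in \cite{SZ}. Taking images under $F$ and preimages under $V$ is the operation behind the canonical filtration \cite{Oort}. Divided exterior powers of Frobenius underlie the $\mu$-ordinary Hasse invariants of \cite{GN,BH17}. Playing the horizontality of the conjugate filtration against the Kodaira-Spencer map is a familiar idea, see for instance \cite{Ogus}, and it is also the reason why maps to stacks of zips are smooth. Our proof that $X$ is smooth is the usual one \cite{Sas,RX,BH}. What we have not found in the literature is the iteration described above, which computes the generic Newton polygon directly.

Section \ref{sect2} sets up the model and proves its basic properties. The density argument occupies Sections \ref{sect3} and \ref{sect4}.

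\section{Pappas-Rapoport models, polygons and deformations}\label{sect2}

\subsection{Shimura datum}

The setting is that of \cite{BH}. We fix a PEL datum without factors of type D, with algebra $(B,\star)$, a $\star$-stable $\ZZ_{(p)}$-order $\cO_B$, a lattice which is self-dual at $p$, and a neat level away from $p$. We assume that $\cO_B\otimes\ZZ_p$ is a product of matrix algebras $M_n(\cO_L)$, where the fields $L$ are arbitrary finite extensions of $\QQ_p$.

A \emph{prime} $\fp$ is an orbit of $\star$ on the set of these factors. It has type (AL) if it consists of two factors. Otherwise $\star$ acts on $L$, and the type is (C), (AU) or (AR) according as $L/L^{\star=1}$ is trivial, quadratic unramified or quadratic ramified.

Let $K$ be a large enough finite extension of $\QQ_p$, containing the Galois closures of the fields $L$. For a given factor, let $e$ and $f$ be the ramification index and residue degree of $L$, let $\pi$ be a uniformiser, and let $\cT=\Hom(L^{ur},K)$, where $L^{ur}$ is the maximal unramified subfield. The Frobenius $\sigma$ permutes $\cT$ cyclically. For $\tau\in\cT$ we number its extensions to $L$ as $\tau_1,\dots,\tau_e$. The datum provides a rank $h$ and a signature $(d_{\tau,j})$, with $0\le d_{\tau,j}\le h$.

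Write $\btau=\tau\circ\star$. If $\fp$ is not of type (AR), we choose the uniformisers and the numberings compatibly with $\star$. Then $\btau_j(\pi)=\tau_j(\pi)$ and $d_{\btau,j}=h-d_{\tau,j}$. In case (C) we have $\btau=\tau$, and in cases (AL) and (AU) we have $\btau\ne\tau$.

\subsection{Pappas-Rapoport data}\label{sectPR}

Let $(A,\lambda,\iota,\eta)$ be an abelian scheme over an $\cO_K$-scheme $S$, with a prime-to-$p$ polarisation, an action of $\cO_B$ and a level structure for our datum (see \cite[\S5]{Kot}). By Morita equivalence, each factor $M_n(\cO_L)$ cuts out of $A[p^\infty]$ a $p$-divisible group $G$ with an action of $\cO_L$. In the same way it cuts out of $\omega_A\subset H^1_{dR}(A/S)$ two modules, which split into eigenspaces $\omega_\tau\subset\cH_\tau$ for $\tau\in\cT$. For a fixed $\tau$, consider the operators
\[ t_j=\pi-\tau_j(\pi),\qquad q_j=t_{j+1}\cdots t_e \]
on $\cH_\tau$. The notations $t_j^{-1}$ and $q_j^{-1}$ stand for preimages in $\cH_\tau$. The module $\cH_\tau$ is locally free of rank $h$ over $\cO_L\otimes_{\cO_{L^{ur}},\tau}\cO_S=\cO_S[\pi]/(t_1\cdots t_e)$. Hence $\Ker(t_1\cdots t_j)=q_j\cH_\tau$, a locally direct factor of rank $jh$.

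\begin{defin}
A \emph{flag of length $j$} in $\cH_\tau$ is a chain $0=\omega_\tau^{[0]}\subset\dots\subset\omega_\tau^{[j]}$ of locally direct factors such that $\omega_\tau^{[l]}/\omega_\tau^{[l-1]}$ has rank $d_{\tau,l}$ and $t_l\,\omega_\tau^{[l]}\subset\omega_\tau^{[l-1]}$, for $1\le l\le j$. Note that then $\omega^{[l]}_\tau\subset q_l\cH_\tau$.
\end{defin}

Outside case (AR), the polarisation gives perfect skew-symmetric pairings $\langle\,,\rangle:\cH_\tau\times\cH_\btau\to\cO_S$ for which $\pi$ is self-adjoint. In case (C) the form $\langle x,cy\rangle$ is alternating for every $c\in\cO_L$.\footnote{For $p$ odd this follows from skew-symmetry. For any $p$, this form is a $\ZZ_p$-linear combination of restrictions of the forms attached to the symmetric homomorphisms $\lambda\circ\iota(a)$, with $a=a^\star\in\cO_B$. A symmetric homomorphism comes \'etale locally from a line bundle, and its form is given by the Chern class of that bundle in $H^2=\bigwedge^2H^1$, so it is alternating. This applies to crystalline as well as de Rham cohomology.} Since $\Ker q_j$ is the orthogonal of $q_j\cH_\btau$, we get perfect pairings
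\[ (\,,)_j:q_j\cH_\tau\times q_j\cH_\btau\to\cO_S,\qquad (q_jx,q_jy)_j=\langle x,q_jy\rangle=\langle q_jx,y\rangle, \]
which are alternating in case (C). The orthogonal of $Y\subset q_j\cH_\tau$ for $(\,,)_j$ is $(q_j^{-1}Y)^\perp$, where $\perp$ refers to $\langle\,,\rangle$. In particular the condition
\begin{equation}\tag{$*_j$}
\omega_\btau^{[j]}=\big(q_j^{-1}\omega_\tau^{[j]}\big)^\perp
\end{equation}
is symmetric in $\tau$ and $\btau$.

\begin{defin}
The \emph{Pappas-Rapoport model} $X$ classifies the quadruples $(A,\lambda,\iota,\eta)$, up to prime-to-$p$ isogeny, together with a flag of length $e$ ending at $\omega_\tau^{[e]}=\omega_\tau$ for every factor and every $\tau$. At the primes not of type (AR), the conditions $(*_j)$ are imposed for all $j$.
\end{defin}

It is a quasi-projective $\cO_K$-scheme, whose generic fibre is the usual smooth PEL moduli scheme \cite{Kot,PR}. The next lemma says that a flag is built by choosing, $e$ times, a point of a Grassmannian. It uses only the properties of the $\cH_\tau$ listed above.

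\begin{lemm}\label{steps}
Assume that $S$ is local. In (1) and (2), a flag of length $j-1<e$ in $\cH_\tau$ is given.
\begin{enumerate}
\item The module $E_{\tau,j}=t_j^{-1}\omega_\tau^{[j-1]}/\omega_\tau^{[j-1]}$ is free of rank $h$ and commutes with base change. The extensions of the flag to length $j$ correspond to the direct factors $C_{\tau,j}=\omega_\tau^{[j]}/\omega_\tau^{[j-1]}$ of rank $d_{\tau,j}$ of $E_{\tau,j}$.
\item In case (C), assume $(*_{j-1})$. Then $(\,,)_j$ induces a perfect alternating form on $E_{\tau,j}$, and $(*_j)$ holds if and only if $C_{\tau,j}$ is Lagrangian.
\item In cases (AL) and (AU), the formulas $(*_j)$ transform a flag of length $e$ in $\cH_\tau$ into one in $\cH_\btau$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We have $\omega_\tau^{[j-1]}\subset q_{j-1}\cH_\tau\subset t_j\cH_\tau$. So the endomorphism $t_j$ of the free module $\cH_\tau/\omega_\tau^{[j-1]}$ has cokernel $\cH_\tau/t_j\cH_\tau$, which is free of rank $h$. Its kernel $E_{\tau,j}$ is therefore a direct factor of rank $h$, compatible with base change.

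(2) The direct factor $t_j^{-1}\omega_\tau^{[j-1]}$ is killed by $t_1\cdots t_j$, so it lies in $q_j\cH_\tau$. Its orthogonal for $(\,,)_j$ is $(q_{j-1}^{-1}\omega_\tau^{[j-1]})^\perp=\omega_\tau^{[j-1]}$. This gives the form on $E_{\tau,j}$. Condition $(*_j)$ says that $\omega_\tau^{[j]}$ is its own orthogonal for $(\,,)_j$.

(3) Put $Y_j=q_j^{-1}\omega_\tau^{[j]}$. As $(\,,)_j$ is perfect, $Y_j^\perp$ is a direct factor of rank $\sum_{l\le j}(h-d_{\tau,l})$. From $t_jY_{j-1}\subset Y_j\subset Y_{j-1}$ we get $t_jY_j^\perp\subset Y_{j-1}^\perp\subset Y_j^\perp$.
\end{proof}

\subsection{Polygons}\label{sectpol}

Fix a prime $\fp$ and a factor $M_n(\cO_L)$ in it (either of the two in case (AL)). We order the $ef$ pairs $i=(\tau,j)$ cyclically: the successor $i+1$ is $(\tau,j+1)$ if $j<e$, and $(\sigma\tau,1)$ if $j=e$. For an integer $0\le s\le h$, put
\[ c_i(s)=\max(0,\,s-h+d_i). \]

Consider a point of $X_\kappa$ with values in an algebraically closed field $\Omega$. Let $M=\bigoplus_\tau M_\tau$ be the contravariant Dieudonn\'e crystal of $G$, evaluated on $W(\Omega)$ \cite{BBM}. Each $M_\tau$ is free of rank $h$ over $W(\Omega)\otimes_{\cO_{L^{ur}},\tau}\cO_L$, a discrete valuation ring with uniformiser $\pi$. Bases and exterior powers are taken over these rings. We have $FM_\tau\subset M_{\sigma\tau}$, $\cH_\tau=M_\tau/pM_\tau$ and $\omega_\tau=VM_{\sigma\tau}/pM_\tau$.

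For an injective semilinear map $\Phi$ between such modules, let $\delta_s(\Phi)$ be the largest $m$ such that $\pi^m$ divides $\bigwedge^s\Phi$. Clearly $\delta_s(\Phi\Phi')\ge\delta_s(\Phi)+\delta_s(\Phi')$. The three polygons of \cite{BH17,BH} take at $s$ the values
\begin{gather*}
\PR(s)=\frac1{ef}\sum_i c_i(s),\qquad
\Hdg(s)=\frac1{ef}\sum_\tau\delta_s(F:M_\tau\to M_{\sigma\tau}),\\
\Newt(s)=\lim_{n\to\infty}\frac1{efn}\,\delta_s(F^{fn}:M_\tau\to M_\tau).
\end{gather*}
The last formula is the usual description of $\nu_1+\dots+\nu_s$, where $\nu_1\le\dots\le\nu_h$ are the slopes of $G$ with multiplicities divided by $ef$ (compare \cite[\S1.4]{Katz}). Indeed, by Dieudonn\'e-Manin some power $F^{fN}$ is diagonal with entries $\pi^{efN\nu_l}$ in a basis of $M_\tau[1/p]$, and a change of lattice modifies $\delta_s$ by a bounded amount.

\begin{defin}
The point is \emph{$\mu$-ordinary at $\fp$} if $\Newt=\PR$, and \emph{$\mu$-ordinary} if this holds at every prime. It lies in the \emph{generalised Rapoport locus at $\fp$} if $\Hdg=\PR$.
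\end{defin}

The flag factors $F$ into $e$ elementary maps. Let $M_\tau^{[j]}\subset M_\tau$ be the preimage of $\omega_\tau^{[j]}$. For $i=(\tau,j)$, put $N_i=\pi^{-1}M_\tau^{[j-1]}$. This lattice is contained in $M_\tau$, because $\omega_\tau^{[j-1]}\subset\pi\cH_\tau$. We have
\[ E_i=N_i/\pi N_i,\qquad C_i=M_\tau^{[j]}/\pi N_i,\qquad N_{\tau,1}=(p/\pi)M_\tau. \]
Define $\alpha_i:N_i\to N_{i+1}$ to be the inclusion if $j<e$, and $F$ if $j=e$. In both cases $\alpha_i$ extends to a bijection
\begin{equation}\label{bij}
\pi^{-1}M_\tau^{[j]}\overset{\sim}{\longrightarrow}N_{i+1}.
\end{equation}
For $j=e$ this is the equality $F(\pi^{-1}VM_{\sigma\tau})=(p/\pi)M_{\sigma\tau}$. The composite $\alpha_{\tau,e}\cdots\alpha_{\tau,1}$ is $F:(p/\pi)M_\tau\to(p/\pi)M_{\sigma\tau}$.

\begin{lemm}\label{bases}
Let $x_1,\dots,x_h$ be a basis of $N_i$ whose last $d_i$ vectors reduce to a basis of $C_i$. There is a basis $y_1,\dots,y_h$ of $N_{i+1}$ such that
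\[ \alpha_i(x_l)=y_l\quad(l\le h-d_i),\qquad \alpha_i(x_l)=\pi y_l\quad(l>h-d_i). \]
In particular $\delta_s(\alpha_i)=c_i(s)$.
\end{lemm}

\begin{proof}
The $x_l$ for $l\le h-d_i$ and the $\pi^{-1}x_l$ for $l>h-d_i$ form a basis of $\pi^{-1}M_\tau^{[j]}$. Apply \eqref{bij}.
\end{proof}

We recover the inequalities of \cite{BH17}.

\begin{prop}\label{open}
We have $\Newt\ge\Hdg\ge\PR$. The $\mu$-ordinary locus at $\fp$ and the generalised Rapoport locus at $\fp$ are open in $X_\kappa$, and the first is contained in the second.
\end{prop}

\begin{proof}
The inequalities, and hence the inclusion, follow from Lemma \ref{bases} and the superadditivity of $\delta_s$. By Grothendieck's specialisation theorem \cite[Theorem 2.3.1]{Katz}, the locus where the Newton polygon lies on or above a given polygon is closed. The locus $\Newt\ne\PR$ is a finite union of such sets.

Write $\omega_\tau\simeq\bigoplus_{l=1}^h\Omega[\pi]/\pi^{m_l}$ with $m_1\le\dots\le m_h$. As $V$ identifies $M_{\sigma\tau}/FM_\tau$ with $\omega_\tau$, we have $\delta_s(F|M_\tau)=m_1+\dots+m_s$. So $\Hdg=\PR$ means that $m_1+\dots+m_s\le\sum_jc_{\tau,j}(s)$ for all $s$ and $\tau$. Since $\sum m_l$ is constant, this dominance condition amounts to lower bounds on the ranks $\sum_l\max(0,m_l-r)$ of the operators $\pi^r$ on $\omega_\tau$. It is therefore open.
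\end{proof}

\subsection{Deformations and smoothness}

Let $R\to R_0$ be a surjection of Artinian local $\cO_K$-algebras of residue characteristic $p$, with kernel of square zero, and let $x\in X(R_0)$. By the \emph{$\fp$-part} of $x$ we mean the factor $A[\fp^\infty]$ of $A[p^\infty]$, with its action, polarisation and flags. Give the kernel its trivial divided powers, which are nilpotent. Evaluating the Dieudonn\'e crystal on $R$ yields lifts $\widetilde\cH_\tau$ of the $\cH_\tau$, with the structures and properties described in \S\ref{sectPR}.

The theorem of Serre-Tate says that lifting an abelian scheme to $R$ is equivalent to lifting its $p$-divisible group. The theorem of Grothendieck-Messing says that this is in turn equivalent to lifting the Hodge filtration to a direct factor of the crystal. Both are equivalences of categories \cite[Chapter V, Theorems 2.3 and 1.6]{Mes}, and the level structure lifts uniquely. Thus:
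\begin{itemize}
\item to lift $x$ to $X(R)$ is to lift each of its $\fp$-parts, independently;
\item if $\fp$ is not of type (AR), to lift the $\fp$-part is to lift its flags to flags in the $\widetilde\cH_\tau$ which satisfy the conditions $(*_j)$.
\end{itemize}

\begin{prop}\label{lift}
Let $\fp$ be a prime not of type (AR), $\tau$ one of its embeddings, and $0\le j\le e$. Take a flag of length $j$ in $\widetilde\cH_\tau$ lifting $(\omega_\tau^{[l]})_{l\le j}$, which in case (C) satisfies $(*_l)$ for $l\le j$. Then this flag is induced by a lift of the $\fp$-part of $x$.
\end{prop}

\begin{proof}
Grassmannians and Lagrangian Grassmannians are smooth. By Lemma \ref{steps}(1) and (2), we can therefore lift the remaining terms of the flag one after the other. Do the same, starting from length $0$, for one embedding in each of the other orbits of $\star$. In cases (AL) and (AU), Lemma \ref{steps}(3) supplies the flags at the conjugate embeddings.
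\end{proof}

\begin{cor}\label{smooth}
If no prime is of type (AR), then $X$ is smooth over $\cO_K$.
\end{cor}

\begin{proof}
The generic fibre is smooth. At the points of the special fibre, Proposition \ref{lift} with $j=0$ verifies the infinitesimal criterion.
\end{proof}

\section{The Hodge filtration at a generic point}\label{sect3}

From now on $\fp$ is not of type (AR). Let $\xi$ be the generic point of an irreducible component of $X_\kappa$, let $k$ be its residue field, and let $x\in X(k)$ be the corresponding point. We work over $k$ itself, and not over its perfection, because we need its derivations. For each $i=(\tau,j)$ we have the $k$-vector spaces
\[ C_i=\omega_\tau^{[j]}/\omega_\tau^{[j-1]}\ \subset\ E_i=\pi^{-1}\omega_\tau^{[j-1]}/\omega_\tau^{[j-1]}, \]
of dimensions $d_i$ and $h$.

\subsection{Horizontal subspaces are transversal}

A derivation $\partial$ of $k$ kills the finite field $\kappa$, and acts on $\cH_\tau$ through the Gauss-Manin connection $\nabla_\partial$, which commutes with $\cO_L$. Put $R_n=k[\eps]/(\eps^n)$, and let $x_\partial\in X(R_2)$ be the pullback of $x$ along the homomorphism $a\mapsto a+\eps\,\partial a$. The constant lift of $x$ identifies the value $\widetilde\cH_\tau$ of the crystal on $R_2$ with $\cH_\tau\otimes_kR_2$. The Gauss-Manin connection is the connection of the crystal, which means that the flag of $x_\partial$ is
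\begin{equation}\label{GM}
\widetilde\omega_\tau^{[l]}=\text{the $R_2$-span of }\{u+\eps\nabla_\partial u\ :\ u\in\omega_\tau^{[l]}\}.
\end{equation}

\begin{defin}
For $i=(\tau,j)$, let $\fd_i$ be the set of derivations $\partial$ of $k$ such that $\nabla_\partial$ preserves $\omega_\tau^{[l]}$ for all $l<j$. For such $\partial$, the operator $\nabla_\partial$ acts on $E_i$. A subspace $U\subset E_i$ is \emph{horizontal} if $\nabla_\partial U\subset U$ for all $\partial\in\fd_i$. It is \emph{transversal} if $U\cap C_i=0$ or $U+C_i=E_i$.
\end{defin}

\begin{prop}\label{KS}
For every non-zero $u\in C_i$, the map $\fd_i\to E_i/C_i$, $\partial\mapsto\nabla_\partial u$, is surjective.
\end{prop}

\begin{proof}
Let $w\in E_i/C_i$, and choose a linear map $\varphi:C_i\to E_i/C_i$ with $\varphi(u)=w$. In case (C) we have $E_i/C_i=C_i^\vee$, and we choose $\varphi$ symmetric. This is possible because the first column of a symmetric matrix is arbitrary. The graph of $\eps\varphi$ is a lift of $C_i$ to $E_i\otimes R_2$, and it is Lagrangian in case (C).

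Lift the $\omega_\tau^{[l]}$ for $l<j$ constantly, and lift $\omega_\tau^{[j]}$ by this graph. By Lemma \ref{steps} and Proposition \ref{lift}, this flag is induced by a lift $x_2\in X(R_2)$ of $x$, whose parts at the primes other than $\fp$ we take to be constant.

We claim that $x_2=x_\partial$ for some derivation $\partial$. By Proposition \ref{lift} again, $x_2$ extends to a compatible system of points $x_n\in X(R_n)$, constant away from $\fp$. They define a homomorphism $\cO_{X_\kappa,\xi}\to k[[\eps]]$. The maximal ideal of $\cO_{X_\kappa,\xi}$ is nilpotent, since $\xi$ is a generic point, so this homomorphism factors through $k$. Hence $x_2$ is given by a homomorphism $k\to R_2$ lifting the identity, as claimed.

Now compare the flag of $x_2$ with \eqref{GM}. The terms $l<j$ show that $\partial\in\fd_i$. The term $l=j$ shows that the class of $\nabla_\partial u$ in $E_i/C_i$ is $\varphi(u)=w$.
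\end{proof}

\begin{cor}\label{transv}
Every horizontal subspace $U\subset E_i$ is transversal.
\end{cor}

\begin{proof}
If $U$ contains a non-zero $u\in C_i$, it contains $\nabla_\partial u$ for all $\partial\in\fd_i$. So it surjects onto $E_i/C_i$.
\end{proof}

\subsection{The successor of a subspace}

For a $k$-vector space $Y$, write $Y^{(p)}=Y\otimes_{k,\sigma}k$, with the connection $\nabla_\partial=1\otimes\partial$. For any subspace $U\subset Y$, the subspace $U^{(p)}$ is stable under this connection. Frobenius and Verschiebung are morphisms of crystals, so the maps
\[ F:\cH_\tau^{(p)}\to\cH_{\sigma\tau},\qquad V:\cH_{\sigma\tau}\to\cH_\tau^{(p)} \]
commute with all the $\nabla_\partial$. The kernel of $F$ and the image of $V$ are both $\omega_\tau^{(p)}$.

Let $i=(\tau,j)$. For a subspace $U\subset E_i$, put $U'=U$ if $j<e$, and $U'=U^{(p)}$ if $j=e$. We define linear maps
\[ a_i:E_i'\to E_{i+1},\qquad b_i:E_{i+1}\to E_i'. \]
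If $j<e$, they are induced by the identity and by $\pi$ respectively. If $j=e$, then $E_{i+1}=\cH_{\sigma\tau}[\pi]=(p/\pi)\cH_{\sigma\tau}$, where $p/\pi$ acts as an element of $\cO_L$. In this case $a_i$ is induced by $F$, and $b_i((p/\pi)y)$ is the class of $Vy$. The latter is well defined, because $y$ is unique modulo $\pi$ and $\pi\omega_\tau\subset\omega_\tau^{[e-1]}$.

\begin{defin}
The \emph{successor} of a subspace $U\subset E_i$ is the subspace of $E_{i+1}$ given by
\[ U^+=\begin{cases}a_i(U')&\text{if }\dim U\le h-d_i,\\ b_i^{-1}(U')&\text{if }\dim U>h-d_i.\end{cases} \]
\end{defin}

\begin{lemm}\label{horiz}
If $U$ is horizontal, so is $U^+$. If $j=e$, then $U^+$ is horizontal for every $U$.
\end{lemm}

\begin{proof}
Let $\partial\in\fd_{i+1}$. If $j<e$, then $\partial\in\fd_i$, so $\nabla_\partial$ acts on $E_i$ and preserves $U'=U$. If $j=e$, it acts on $E_i^{(p)}$ and preserves $U'=U^{(p)}$, whatever $U$ is. In both cases it commutes with $a_i$ and $b_i$, since it commutes with $F$, $V$ and $\cO_L$. Hence it preserves $U^+$.
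\end{proof}

\section{The $\mu$-ordinary locus}\label{sect4}

\subsection{Exterior powers}

We apply \S\ref{sectpol} to $x$, over an algebraic closure $\Omega$ of $k$. By Lemma \ref{bases}, we may reduce $\pi^{-c_i(s)}\bigwedge^s\alpha_i$ modulo $\pi$. This gives a map
\[ \gamma_i:\textstyle\bigwedge^sE_{i,\Omega}\to\bigwedge^sE_{i+1,\Omega}, \]
which is linear if $j<e$ and $\sigma$-linear if $j=e$.

\begin{lemm}\label{line}
Let $U\subset E_i$ be transversal of dimension $s$. Then $U^+$ has dimension $s$, and $\gamma_i$ maps the line $\bigwedge^sU_\Omega$ onto the line $\bigwedge^sU^+_\Omega$.
\end{lemm}

\begin{proof}
By transversality, $E_{i,\Omega}$ has a basis $\overline x_1,\dots,\overline x_h$ whose first $s$ vectors span $U_\Omega$ and whose last $d_i$ vectors span $C_{i,\Omega}$. Lift it to a basis $(x_l)$ of $N_i$, and let $(y_l)$ be the basis of $N_{i+1}$ given by Lemma \ref{bases}. Then
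\[ \gamma_i(\overline x_1\wedge\dots\wedge\overline x_s)=\overline y_1\wedge\dots\wedge\overline y_s. \]
Over $\Omega$, the maps $a_i$ and $b_i$ (viewed as semilinear maps if $j=e$) are the reductions of $\alpha_i$ and $\pi\alpha_i^{-1}$. For $j=e$ this uses $\pi F^{-1}((p/\pi)y)=Vy$. Hence
\[ a_i(\overline x_l)=\overline y_l\ \text{ and }\ b_i(\overline y_l)=0\quad(l\le h-d_i),\qquad b_i(\overline y_l)=\overline x_l\quad(l>h-d_i). \]
In both cases of the definition of the successor, $U^+_\Omega$ is therefore spanned by $\overline y_1,\dots,\overline y_s$.
\end{proof}

\subsection{Density}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{open}, it remains to show that each generic point $\xi$ is $\mu$-ordinary at $\fp$. Fix $\tau$ and $0\le s\le h$. Choose any transversal subspace $U_0\subset E_{\sigma^{-1}\tau,e}$ of dimension $s$, and put $U_{m+1}=U_m^+$ for $m\ge0$.

By Lemma \ref{horiz}, the subspace $U_1\subset E_{\tau,1}$ and all the following ones are horizontal. By Corollary \ref{transv}, they are transversal. By Lemma \ref{line}, they all have dimension $s$, and the successive maps $\gamma_i$ send each line $\bigwedge^sU_{m,\Omega}$ onto the next one.

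Start at $(\tau,1)$ and go $n$ times around the cycle of indices. The composite of these $efn$ maps $\gamma_i$ is non-zero. It is the reduction modulo $\pi$ of
\[ \pi^{-n\sum_ic_i(s)}\textstyle\bigwedge^sF^{fn} \]
acting on $\bigwedge^sN_{\tau,1}$, and $N_{\tau,1}=(p/\pi)M_\tau$. Therefore
\[ \delta_s(F^{fn}:M_\tau\to M_\tau)=n\sum_ic_i(s)=efn\PR(s)\qquad\text{for all }n\ge1. \]
Dividing by $efn$ gives $\Newt(s)=\PR(s)$. The last assertion of the theorem follows, as there are finitely many primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Proposition \ref{open}, the generalised Rapoport locus at $\fp$ is open and contains the $\mu$-ordinary locus at $\fp$, which is dense. Smoothness is Corollary \ref{smooth}.
\end{proof}

\begin{rema}
The hypothesis on $\fp$ enters the density argument only through Proposition \ref{KS}, which expresses that $C_i$ can move freely in a Grassmannian or a Lagrangian Grassmannian. It cannot be dropped: the appendix of \cite{BH} shows that both density statements and smoothness fail for the ramified groups $U(1,1)$ and $U(2,1)$.
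\end{rema}

\end{document}
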